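\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\sL}{\mathsf L}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fX}{\mathfrak X}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Sets of lengths in maximal orders and PI rings of higher dimension}
\author{Claude}
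\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a maximal order in a central simple algebra, over a normal domain of dimension at least two that is finitely generated over $\bZ$ or over a perfect field. We prove a dichotomy for the factorizations of the cancellative elements of $R$. Either all divisorial left ideals of trivial norm class are principal, and there is a transfer homomorphism to the monoid of zero-sum sequences over a class group, or every finite bounded poset is the poset of right divisors of an element. In the second case every finite non-empty subset of $\bN_{\ge 2}$ is a set of lengths, and there is no transfer homomorphism to a commutative semigroup. From dimension three on, non-commutativity forces the second behavior, even without maximality: it occurs in every finitely generated prime PI ring that is not commutative.
\end{abstract}

\maketitle

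\section{Introduction}

An \emph{atom} of a cancellative semigroup $H$ is a non-unit that is not a product of two non-units. The \emph{set of lengths} $\sL(a)$ of $a\in H$ records all $l$ for which $a$ is a product of $l$ atoms. For a ring $R$ one takes for $H$ the semigroup $R^\bullet$ of cancellative elements. At one extreme $H$ is \emph{half-factorial}, that is, all sets of lengths are singletons. At the other extreme its system of sets of lengths is \emph{full}, that is, it contains every finite non-empty subset of $\bN_{\ge2}$.

For a finitely generated commutative normal domain of dimension at least two, the position between these extremes is governed by the divisor class group $G$. Every class contains a prime divisor (see \cite{kainrath-primes}), and this yields a transfer homomorphism to the monoid $\cB(G)$ of zero-sum sequences over $G$. If $G$ is finite, then sets of lengths are almost arithmetical multiprogressions (AAMPs) with a uniform bound \cite[Chapter 4]{ghk06}. If $G$ is infinite, then the system is full by a theorem of Kainrath \cite{kainrath99}.

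The non-commutative counterparts of these domains are the maximal orders in central simple algebras, or PI Krull rings. Smertnig \cite{smertnig13} showed that their sets of lengths are finite and non-empty, and he gave a sufficient condition for a transfer homomorphism in terms of divisorial one-sided ideals. Over a holomorphy ring in a global field this condition says that stably free left ideals are free, and over rings of algebraic integers he proved that it is also necessary. Subsequent work on orders has concentrated on dimension one: see \cite{smertnig19,smertnig26} for hereditary rings, \cite{baeth-smertnig18,barendrecht} for non-hereditary orders, and \cite{smertnig-voight19} for the definite orders that satisfy the condition. In higher dimension there are results on matrix rings. Estes and Matijevic \cite{estes-matijevic79} studied when factorizations of the determinant lift to factorizations of the matrix, and it is known that they need not lift for polynomial matrices in three variables \cite{youla-gnavi79}. We are not aware of any description of sets of lengths for general maximal orders of dimension greater than one. The purpose of this paper is to give one, in all these dimensions.

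Let $k$ be $\bZ$ or a perfect field. Let $\cO$ be a normal domain that is finitely generated over $k$, with quotient field $K$, and let $R$ be a maximal $\cO$-order in a central simple $K$-algebra $A$. Write $\Div(\cO)$ for the free abelian group on the height-one primes $\fp$ of $\cO$. A divisorial left ideal $I\subset R$ has the \emph{norm}
\[
 \eta(I)=\sum_\fp \operatorname{length}_{R_\fp}(R_\fp/I_\fp)\,\fp\ \in\Div(\cO),
\]
and we put
\[
 \cC(R)=\Div(\cO)\big/\langle\,\eta(Ra)\mid a\in R^\bullet\,\rangle .
\]
These are the abstract norm and the class group of \cite[Theorem 5.23]{smertnig13}. If $A$ is a matrix algebra over $K$, then $\cC(R)$ is the divisor class group of $\cO$.

We shall control more than lengths. The right divisors of $a\in H$ form a poset $\cP(a)$, whose maximal chains are the factorizations of $a$. We call $H$ \emph{universal} if every finite poset with a least and a greatest element is isomorphic to some $\cP(a)$.

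\begin{thm}\label{thm:dichotomy}
Let $\dim\cO\ge2$ and $A\ne K$. Then exactly one of the following alternatives holds.
\begin{enumerate}
\item Every divisorial left ideal of $R$ whose norm is trivial in $\cC(R)$ is principal, and there is a transfer homomorphism $\theta\colon R^\bullet\to\cB(\cC(R))$.
\item Some divisorial left ideal of $R$ whose norm is trivial in $\cC(R)$ is not principal, and $R^\bullet$ is universal. In particular, its system of sets of lengths is full, and it has no transfer homomorphism to a commutative semigroup.
\end{enumerate}
\end{thm}

Thus Smertnig's sufficient condition is necessary in every dimension greater than one, and a single ideal violating it produces every conceivable set of lengths. Both alternatives occur in dimension two. Our second theorem shows that only the second one survives beyond that, and it applies to rings that are neither maximal orders nor noetherian.

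Let $B$ be a prime PI ring that is finitely generated as a $k$-algebra, and let $K$ be the quotient field of its center. By the \emph{dimension} of $B$ we mean the Krull dimension of any finitely generated $k$-subalgebra of $K$ with quotient field $K$. If $k$ is a field, this is the transcendence degree of $K$ over $k$.

\begin{thm}\label{thm:three}
Let $B$ be a prime PI ring that is finitely generated over $\bZ$ or over a perfect field. If $B$ is not commutative and has dimension at least three, then $B^\bullet$ is universal. In particular, every finite non-empty subset of $\bN_{\ge2}$ is a set of lengths in $B^\bullet$.
\end{thm}

This applies, for $n\ge2$, to $M_n(\bZ[x,y])$, to $M_n(\mathbb C[x,y,z])$, and to the ring generated by two generic $n\times n$ matrices. It also applies to the integral group ring of the fundamental group of the Klein bottle. The bound three is sharp, because $M_n(\bZ[x])$ and $M_n(\mathbb C[x,y])$ are half-factorial.

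\begin{cor}\label{cor:lengths}
Let $R$ be as in Theorem \ref{thm:dichotomy}. If the first alternative holds and $\cC(R)$ is finite, then the set of distances of $R^\bullet$ is finite, and all sets of lengths are AAMPs with a common bound. In every other case the system of sets of lengths is full. Moreover, $R^\bullet$ is half-factorial if and only if the first alternative holds and $|\cC(R)|\le2$.
\end{cor}

For matrix rings we make the first alternative explicit in Corollary \ref{cor:matrix}. We do not do so for other maximal orders of dimension two, and we do not treat non-maximal orders of dimension two.

If $a\in R^\bullet$ has squarefree norm, then the divisorial left ideals between $Ra$ and $R$ form a Boolean lattice, and the problem is to prescribe which of them are principal. In Section \ref{sec:cubes} we build such a lattice one prime at a time, by joining two smaller ones. This requires a single prime that links finitely many given pairs of ideal classes simultaneously. For definite quaternion orders, \cite[\S7]{smertnig13} obtains primes that link given classes from estimates for Brandt matrices. That method is not available here, since the class sets may be infinite. In Section \ref{sec:common} we instead link each pair by an ideal of a maximal subfield, write all these ideals as norms of one ideal of the compositum, and move that ideal to a prime. The last step is prepared in Section \ref{sec:primes}, and it rests on the Schinzel hypothesis for polynomial rings, proved by Bodin, D\`ebes and Najib \cite{bdn20}. Inducing one-sided ideals from maximal subfields is a classical idea of Chevalley, Hasse and Noether. The use of elements that lie in many orders at once is taken from \cite[\S7]{smertnig13}.

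\section{Preliminaries}\label{sec:prelim}

Rings and semigroups have an identity, and $[a,b]$ denotes an interval of integers.

\subsection{Divisors and transfer homomorphisms}
Let $H$ be a cancellative semigroup and $a\in H$. We order
\[
 \cP(a)=\{\,Hb\mid b\in H,\ a\in Hb\,\}
\]
by reverse inclusion. If $a=b'b$, then the elements below $Hb$ form the poset $\cP(b)$, and the elements above $Hb$ form a poset isomorphic to $\cP(b')$. Hence, if $\cP(a)$ is finite, then $\sL(a)$ is the set of lengths of its maximal chains.

Let $D$ be a cancellative semigroup with trivial unit group. A homomorphism $\theta\colon H\to D$ is a \emph{transfer homomorphism} if
\begin{itemize}
\item[(T1)] $\theta$ is surjective and $\theta^{-1}(1)=H^\times$, and
\item[(T2)] whenever $\theta(a)=d_1d_2$, there are $a_1,a_2\in H$ with $a=a_1a_2$ and $\theta(a_i)=d_i$.
\end{itemize}
In this case $\sL(a)=\sL(\theta(a))$ for all $a\in H$ \cite[\S3]{smertnig13}. For an abelian group $G$, the monoid $\cB(G)$ consists of the finite unordered sequences over $G$ with sum zero.

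\begin{lemma}\label{lemma:universal}
If $H$ is universal, then its system of sets of lengths is full, and it has no transfer homomorphism to a commutative semigroup.
\end{lemma}

\begin{proof}
Given a finite non-empty set $L\subset\bN_{\ge2}$, take one chain of length $l$ for each $l\in L$. Identify all least elements, and identify all greatest elements. An element with this poset of right divisors has set of lengths $L$.

Now choose $a$ such that the maximal chains of $\cP(a)$ are $0<x<y<1$ and $0<x<z_1<z_2<1$. Write $x=Hu$ and $a=bu$, so that $\sL(b)=\{2,3\}$. Suppose that $\theta$ is a transfer homomorphism to a commutative semigroup. Then $\theta(a)=\theta(u)\theta(b)$, so $a=u'b'$ with a non-unit $u'$ and $\sL(b')=\{2,3\}$. But $Hb'$ is not the greatest element of $\cP(a)$, and so $\cP(b')$ is a chain. This is a contradiction.
\end{proof}

\subsection{Lattices and maximal orders}

\begin{center}
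\emph{From here to the end of Section \ref{sec:proof1}, let $\cO$, $K$, $A$ and $R$ be as in Theorem \ref{thm:dichotomy}, and let $n\ge2$ be the degree of $A$.}
\end{center}

Let $\fX$ be the set of height-one primes of $\cO$. For $\fp\in\fX$, the subscript $\fp$ denotes completion at the valuation $v_\fp$. A \emph{lattice} in a finite-dimensional $K$-space is a finitely generated $\cO$-submodule $M$ that spans the space. It is \emph{divisorial} if it contains every vector that lies in all $M_\fp$. Any two lattices have the same completions at almost all primes. Conversely, a family of local lattices that agrees with these at almost all primes comes from a unique divisorial lattice \cite[VII, \S4]{bourbaki}. An \emph{order} is a lattice that is a subring. A \emph{divisorial fractional left ideal} of $R$ is a divisorial lattice in $A$ that is a left $R$-module.

We use the following facts from \cite[\S\S10--13, 17]{reiner75}. The order $R$ is divisorial. For each $\fp$ we may identify $A_\fp=M_m(\Delta)$ and $R_\fp=M_m(\cO_\Delta)$, where $\Delta$ is a division algebra with valuation ring $\cO_\Delta$. Every lattice in $A_\fp$ that is a left $R_\fp$-module has the form $R_\fp g$ with $g\in A_\fp^\times$. If $\Pi$ is a uniformizer of $\Delta$, then every $g\in A_\fp^\times$ can be written as
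\begin{equation}\label{eq:smith}
 g=u\,\diag(\Pi^{a_1},\dots,\Pi^{a_m})\,w\qquad\text{with } u,w\in R_\fp^\times,\ a_j\in\bZ .
\end{equation}
The integer $\eta_\fp(g)=a_1+\dots+a_m$ is a fixed positive multiple of $v_\fp(\nr g)$, where $\nr$ is the reduced norm. So $\eta_\fp$ is a homomorphism. For $g\in R_\fp$ its value is the length of $R_\fp/R_\fp g$. This extends $\eta$ to fractional ideals and to $A^\times$, and $\cC(R)=\Div(\cO)/\eta(A^\times)$.

We call $\fp$ \emph{split} if $\Delta=K_\fp$. In that case we fix a uniformizer $\varpi$ of $K_\fp$ and put
\[
 \pi_\fp=\diag(\varpi,1,\dots,1)\in R_\fp=M_n(\cO_\fp).
\]

\subsection{Ideles with a modulus}
Fix a non-zero element $c\in\cO$, and put
\[
 \fX_c=\{\,\fp\in\fX\mid \fp+c\cO=\cO\,\},\qquad
 \Gamma=\{\,x\in A^\times\mid x\in1+cR_\fp\text{ for all }\fp\in\fX\setminus\fX_c\,\}.
\]
The modulus serves to pass to subrings of $R$. For Theorem \ref{thm:dichotomy} we only need $c=1$, where $\fX_c=\fX$ and $\Gamma=A^\times$.

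\begin{lemma}\label{lemma:gamma}
\mbox{}
\begin{enumerate}
\item If $z\in K^\times$ lies in $1+c\cO_\fp$ for all $\fp\notin\fX_c$, then $v_\fp(z)=0$ for all $\fp\notin\fX_c$.
\item $\Gamma$ is a group, $\Gamma\subset R_\fp^\times$ for all $\fp\notin\fX_c$, and $\Gamma\cap R\subset1+cR$.
\item For every finite set $T\subset\fX_c$, the image of $\Gamma$ in $\prod_{\fp\in T}A_\fp^\times$ is dense.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the set of non-zero elements of $1+c\cO$. A prime in $\fX$ meets $S$ exactly if it belongs to $\fX_c$. Hence $S^{-1}\cO$ consists of the elements of $K$ that are integral at all $\fp\notin\fX_c$.

1. We have $z=1+cr/s=(s+cr)/s$ with $r\in\cO$ and $s\in S$, and $s+cr\in S$.

2. For $x\in\Gamma$, part 1 applies to $\nr x$. So $x\in R_\fp^\times$ for $\fp\notin\fX_c$, and $x^{-1}=1-x^{-1}(x-1)$ belongs to $\Gamma$. If also $x\in R$, then $(x-1)/c$ lies in every $R_\fp$, because $c$ is a unit at the primes of $\fX_c$. Hence it lies in $R$.

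3. Let $T\neq\emptyset$ and let $r,s\in\cO$ with $s\ne0$. Choose $w\in1+c\cO$ that is highly divisible by the primes in $T$. Then $s'=(1-w)s+w$ belongs to $S$, and $r/s'$ is close to $r/s$ at these primes. By weak approximation, $S^{-1}\cO$ is therefore dense in $\prod_{\fp\in T}K_\fp$. So $1+cS^{-1}R$ is dense in $\prod_{\fp\in T}A_\fp$, and its elements that are invertible in $A$ belong to $\Gamma$.
\end{proof}

Let $J$ be the group of all $g=(g_\fp)\in\prod_{\fp\in\fX_c}A_\fp^\times$ with $g_\fp\in R_\fp^\times$ for almost all $\fp$. We map $\Gamma$ diagonally to $J$, and we regard $A_\fp^\times$ as the subgroup of elements that are $1$ away from $\fp$. For $g\in J$, let $Rg$ be the divisorial fractional left ideal with completions $R_\fp g_\fp$ for $\fp\in\fX_c$ and $R_\fp$ otherwise. Put $\eta(g)=\eta(Rg)$. By Lemma \ref{lemma:gamma}, we have $R(gx)=(Rg)x$ for $x\in\Gamma$. An ideal of the form $Rx$ with $x\in\Gamma$ is called \emph{$\Gamma$-principal}.

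\section{Prime values of norm forms}\label{sec:primes}

We need the following case of \cite[Theorem 1.1]{bdn20}.

\begin{thm}[Bodin, D\`ebes, Najib]\label{thm:bdn}
Let $\cO_0$ be a polynomial ring in at least one variable over $\bZ$, or in at least two variables over a field. Let $F\in\cO_0[X]$ be irreducible and of positive degree in $X$. Then there are $t\in\cO_0$ of arbitrarily large degree such that $F(t)$ is irreducible in $\cO_0$.
\end{thm}

\begin{prop}\label{prop:primes}
Let $E/K$ be a finite separable field extension and $\Lambda$ an order in $E$. For $\fp\in\fX_c$ let $e_\fp\in E_\fp^\times$, with $e_\fp=1$ for almost all $\fp$. Then for infinitely many $\fq\in\fX_c$ there is an element $y\in E^\times$ such that
\begin{enumerate}
\item $y\in1+c\Lambda_\fp$ for all $\fp\notin\fX_c$,
\item $e_\fp y\in\Lambda_\fp^\times$ for all $\fp\in\fX_c\setminus\{\fq\}$,
\item $e_\fq=1$, $y\in\Lambda_\fq$ and $v_\fq(\Norm_{E/K}y)=1$, and $E$ embeds into $K_\fq$ over $K$.
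\end{enumerate}
In particular, $\fX_c$ contains infinitely many split primes.
\end{prop}

\begin{proof}
If $k=\bZ$ and $K$ has positive characteristic, we replace $k$ by the prime field. Choose a separating transcendence basis $x_1,\dots,x_r\in\cO$ of $K$ over the quotient field of $k$. Let $\cO_0=k[x_1,\dots,x_r]$, with quotient field $K_0$. Then $E/K_0$ is finite and separable. Since $\dim\cO\ge2$, Theorem \ref{thm:bdn} applies to $\cO_0$.

Every non-zero ideal of $\cO$ contains a non-zero element of $\cO_0$. So there is a non-zero $f\in\cO_0\cap c\cO$ such that $\cO[1/f]$ is finite over $\cO_0[1/f]$, and such that $f$ lies in
\begin{itemize}
\item all primes of a finite set given in advance,
\item all $\fp$ with $e_\fp\neq1$, and
\item all $\fp$ at which the discriminant of $\Lambda_\fp$ is not a unit.
\end{itemize}
It suffices to find one suitable $\fq$ with $f\notin\fq$.

Let $T$ be the finite set of primes in $\fX_c$ that contain $f$. Let $M\subset E$ be the divisorial lattice with $M_\fp=e_\fp^{-1}\Lambda_\fp$ for $\fp\in T$ and $M_\fp=\Lambda_\fp$ otherwise. There is an element $y_1\in M$ with $e_\fp y_1\in\Lambda_\fp^\times$ for all $\fp\in T$: approximate $(e_\fp^{-1})_{\fp\in T}$ by an element of $E$, and multiply it by a common denominator that is a unit at the primes in $T$. Choose $w\in1+c\cO$ with $w\in\fp M_\fp$ for all $\fp\in T$, and put $y_0=(1-w)y_1+w\in M$. Since
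\[
 y_0-1=(1-w)(y_1-1)\qquad\text{and}\qquad y_0-y_1=w(1-y_1),
\]
every $y\in y_0+fM$ satisfies condition 1, and it satisfies condition 2 at the primes in $T$.

The coset $y_0+fM$ is Zariski dense in the $K_0$-space $E$. After changing $y_0$ within this coset, we may therefore assume that $E=K_0(y_0)$. Choose $j\ge1$ with $f^j\in fM$, and consider
\[
 F(X)=\Norm_{E/K_0}(y_0+f^jX).
\]
This polynomial is irreducible over $K_0$. As $y_0$ is integral over $\cO_0[1/f]$, its coefficients lie in that ring, and its leading coefficient is a unit there. By Gauss's Lemma, $F$ is the product of a unit of $\cO_0[1/f]$ and an irreducible $F_0\in\cO_0[X]$. By Theorem \ref{thm:bdn}, there is a $t\in\cO_0$ such that $F_0(t)$ is irreducible and has larger degree than $f$. Then $F(t)$ is a prime element of $\cO_0[1/f]$.

Put $y=y_0+f^jt\in y_0+fM$ and $z=\Norm_{E/K}y\in\cO[1/f]$, so that $\Norm_{K/K_0}z=F(t)$. The valuation of $\Norm_{K/K_0}z$ at a prime of $\cO_0[1/f]$ is the sum of the $v_\fp(z)$ over the primes $\fp$ above it, weighted by their residue degrees. Hence, among the primes not containing $f$, there is exactly one prime $\fq$ with $v_\fq(z)\ne0$, and $v_\fq(z)=1$. At the others, $y$ is a unit of $\Lambda_\fp$. This proves condition 2. Condition 1 and Lemma \ref{lemma:gamma}.1 show that $\fq\in\fX_c$. Finally, $\Lambda_\fq$ is a product of unramified extensions of $\cO_\fq$. Since $v_\fq(z)=1$, one of them has degree one, and so $E$ embeds into $K_\fq$.

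For the last statement, let $E$ be a separable splitting field of $A$.
\end{proof}

\section{One prime for several pairs of ideal classes}\label{sec:common}

We first recall that local maximal commutative subalgebras can be approximated.

\begin{lemma}\label{lemma:torus}
Let $D\subset A_\fp$ be an \'etale subalgebra of dimension $n$, and let $\Omega\subset A_\fp^\times$ be open and non-empty. Then the set of all $\xi\in A_\fp$ with $K_\fp[\xi]=\gamma^{-1}D\gamma$ for some $\gamma\in\Omega$ has non-empty interior.
\end{lemma}

\begin{proof}
After conjugating $D$ we may assume that $1\in\Omega$. As $K_\fp$ is infinite, $D=K_\fp[\tau]$ for some $\tau$, and all elements of $D$ near $\tau$ also generate $D$. The map $\Omega\times D\to A_\fp$, $(\gamma,t)\mapsto\gamma^{-1}t\gamma$, has the differential $(\gamma',t')\mapsto\tau\gamma'-\gamma'\tau+t'$ at $(1,\tau)$. This is surjective, because over an algebraic closure $\tau$ becomes a diagonal matrix with distinct eigenvalues. By the implicit function theorem over complete valued fields \cite[Part II, Chapter III]{serre}, the map is open at $(1,\tau)$.
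\end{proof}

Let $\Sigma\subset\fX_c$ be a finite set of split primes. Put $R'_\fp=R_\fp\cap\pi_\fp^{-1}R_\fp\pi_\fp$ for $\fp\in\Sigma$ and $R'_\fp=R_\fp$ otherwise, and let
\[
 V_\Sigma=\prod_{\fp\in\fX_c}(R'_\fp)^\times\subset J .
\]
The next proposition is the central step of the paper. Its point is that $\fq$ does not depend on $i$.

\begin{prop}\label{prop:common}
Let $g_1,\dots,g_s,h_1,\dots,h_s\in J$. Suppose that the divisor $\fd=\eta(h_i)-\eta(g_i)$ is independent of $i$ and that its support is disjoint from $\Sigma$. Then there are a split prime $\fq\in\fX_c\setminus\Sigma$ and elements $u_i\in R_\fq^\times$ and $x_i\in\Gamma$ such that
\[
 V_\Sigma\,\pi_\fq u_ig_i=V_\Sigma\,h_ix_i\qquad\text{for all }i\in[1,s].
\]
\end{prop}

\begin{proof}
Write $V=V_\Sigma$. We may multiply $h_i$ on the left by elements of $V$, and on the right by elements of the commutator subgroup of $\Gamma$. This changes neither the hypothesis nor the assertion.

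\smallskip
\emph{Step 1: The primes in $\Sigma$.}
For $\fp\in\Sigma$, the element $h_{i,\fp}^{-1}g_{i,\fp}$ has unit determinant, and $(R'_\fp)^\times$ contains all diagonal matrices with unit entries. So we may assume that $h_{i,\fp}^{-1}g_{i,\fp}\in\mathrm{SL}_n(K_\fp)$. It is then a product of commutators in $A_\fp^\times$. We approximate the entries of these commutators, simultaneously for all $\fp\in\Sigma$, using Lemma \ref{lemma:gamma}.3. This gives an element $x$ of the commutator subgroup of $\Gamma$ with $h_{i,\fp}x\in(R'_\fp)^\times g_{i,\fp}$ for all $\fp\in\Sigma$. We replace $h_i$ by $h_ix$. Now the finite set
\[
 T=\{\,\fp\in\fX_c\mid h_{i,\fp}\notin(R'_\fp)^\times g_{i,\fp}\text{ for some }i\,\}
\]
is disjoint from $\Sigma$.

\smallskip
\emph{Step 2: Maximal subfields.}
Let $\fp\in T$ and $A_\fp=M_m(\Delta)$. The uniformizers of $\Delta$ form an open set, so one of them, say $\Pi$, has a separable reduced characteristic polynomial. Then $W=K_\fp(\Pi)$ is a separable maximal subfield of $\Delta$. The diagonal matrices over $W$ form an \'etale subalgebra $W^m\subset A_\fp$ of dimension $n$. By \eqref{eq:smith}, for each $i$ there are $u,w\in R_\fp^\times$ with
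\[
 h_{i,\fp}=u\,t_{i,\fp}\,w\,g_{i,\fp},\qquad t_{i,\fp}=\diag(\Pi^{a_{i1}},\dots,\Pi^{a_{im}})\in W^m .
\]
The sum $\alpha=a_{i1}+\dots+a_{im}$ is the coefficient of $\fp$ in $\fd$, so it does not depend on $i$. The set
\[
 \Omega_{i,\fp}=\{\,\gamma\in A_\fp^\times\mid g_{i,\fp}\,\gamma^{-1}t_{i,\fp}\gamma\in R_\fp^\times h_{i,\fp}\,\}
\]
is open, and it contains $wg_{i,\fp}$.

By Proposition \ref{prop:primes}, we can choose distinct split primes $\fr_1,\dots,\fr_s\notin T$. Each $A_{\fr_i}$ contains $K_{\fr_i}^n$. It also contains a separable field extension of degree $n$, for instance the one defined by $X^n+\varpi X+\varpi$. By Lemma \ref{lemma:torus} and weak approximation, there are $\xi_i\in A$ such that the algebras $E_i=K[\xi_i]$ have the following properties.
\begin{enumerate}
\item[(a)] For $\fp\in T$, we have $E_{i,\fp}=\gamma_{i,\fp}^{-1}W^m\gamma_{i,\fp}$ with $\gamma_{i,\fp}\in\Omega_{i,\fp}$.
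\item[(b)] $E_{i,\fr_i}$ is a separable field extension of $K_{\fr_i}$ of degree $n$.
\item[(c)] $E_{i,\fr_j}\cong K_{\fr_j}^n$ for $j\ne i$.
\end{enumerate}
Put $e_{i,\fp}=\gamma_{i,\fp}^{-1}t_{i,\fp}\gamma_{i,\fp}\in E_{i,\fp}^\times$ for $\fp\in T$ and $e_{i,\fp}=1$ otherwise. This defines $e_i\in J$, and
\begin{equation}\label{eq:link}
 Vh_i=Vg_ie_i .
\end{equation}

By (b), each $E_i$ is a separable field extension of $K$ of degree $n$. We claim that $E=E_1\otimes_K\dots\otimes_KE_s$ is a field. Suppose that $E'=E_1\otimes\dots\otimes E_{i-1}$ is a field. It embeds into $K_{\fr_i}$ by (c). So $E'\otimes E_i$ embeds into the field $E_{i,\fr_i}$, and it is therefore a field. We write $\Norm_i$ for the norm from $E$ to $E_i$, and also for its completions.

\smallskip
\emph{Step 3: A simultaneous preimage under the norms.}
We construct, for each $\fp\in T$, an element $e_\fp\in E_\fp^\times$ with
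\begin{equation}\label{eq:norms}
 \Norm_i(e_\fp)=e_{i,\fp}\qquad\text{for all }i\in[1,s].
\end{equation}
Identify each $E_{i,\fp}$ with $W^m$ by means of (a). Then $e_{i,\fp}=(\Pi^{a_{i1}},\dots,\Pi^{a_{im}})$, and
\[
 E_\fp=\prod_{\mathbf j\in[1,m]^s}W^{\otimes s}.
\]
Since $W/K_\fp$ is separable, the multiplication map $W^{\otimes s}\to W$ is the projection onto a direct factor, say $W^{\otimes s}=W\times W'$. The factor $W$ has degree one over each of the $s$ tensor factors. So for $z\in W^\times$, the norm of $(z,1)$ to each tensor factor is $z$.

There are integers $b(\mathbf j)$ with
\[
 \sum_{\mathbf j\,:\,j_i=j}b(\mathbf j)=a_{ij}\qquad\text{for all }i\in[1,s],\ j\in[1,m].
\]
Indeed, let $\delta_{ij}$ be the indicator function of the tuple that has $j$ in position $i$ and $1$ elsewhere. All the sums $\sum_ja_{ij}$ equal $\alpha$, and so $b=\sum_{i,j}a_{ij}\delta_{ij}-(s-1)\alpha\,\delta_{11}$ is a solution. Let $e_\fp$ have the component $(\Pi^{b(\mathbf j)},1)$ at $\mathbf j$. The $j$-th component of $\Norm_i(e_\fp)$ is the product of the $\Pi^{b(\mathbf j)}$ with $j_i=j$, which is $\Pi^{a_{ij}}$. This proves \eqref{eq:norms}. For $\fp\in\fX_c\setminus T$ put $e_\fp=1$; then \eqref{eq:norms} holds there too.

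\smallskip
\emph{Step 4: The prime.}
Consider the divisorial order in $A$ with completions $g_{i,\fp}^{-1}R'_\fp g_{i,\fp}$ for $\fp\in\fX_c$ and $R_\fp$ otherwise. Let $\Lambda_i$ be its intersection with $E_i$, and let $\Lambda$ be the order in $E$ generated by $\Lambda_1,\dots,\Lambda_s$. For every $\fp\in\fX$, the ring $\Lambda_\fp=\Lambda_{1,\fp}\otimes\dots\otimes\Lambda_{s,\fp}$ is a free $\Lambda_{i,\fp}$-module. Therefore $\Norm_i$ maps $\Lambda_\fp$, $\Lambda_\fp^\times$ and $1+c\Lambda_\fp$ into $\Lambda_{i,\fp}$, $\Lambda_{i,\fp}^\times$ and $1+c\Lambda_{i,\fp}$, respectively.

Apply Proposition \ref{prop:primes} to $E$, $\Lambda$ and $(e_\fp)$. We obtain a prime $\fq\in\fX_c\setminus\Sigma$ and an element $y\in E^\times$. The prime $\fq$ is split, because $E_1$ splits $A$ and embeds into $K_\fq$. Put $x_i=\Norm_i(y)$. By condition 1 of that proposition, $x_i\in\Gamma$. By \eqref{eq:norms}, the element $\rho_i=g_ie_ix_ig_i^{-1}\in J$ has the components
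\[
 \rho_{i,\fp}=g_{i,\fp}\Norm_i(e_\fp y)\,g_{i,\fp}^{-1}.
\]
By condition 2, these lie in $(R'_\fp)^\times$ for $\fp\ne\fq$. By condition 3, we have $\rho_{i,\fq}\in R_\fq$, and its reduced norm $\Norm_{E_i/K}(x_i)=\Norm_{E/K}(y)$ has valuation one. Hence $\rho_{i,\fq}\in R_\fq^\times\pi_\fq u_i$ for some $u_i\in R_\fq^\times$. With \eqref{eq:link} we conclude that
\[
 Vh_ix_i=Vg_ie_ix_i=V\rho_ig_i=V\pi_\fq u_ig_i .\qedhere
\]
\end{proof}

\begin{cor}\label{cor:classes}
For every $h\in J$ there are a split prime $\fq\in\fX_c$ and an element $x\in\Gamma$ with $\eta(h)+\eta(x)=\fq$. In particular, every class of $\cC(R)$ contains a prime.
\end{cor}

\begin{proof}
Take $s=1$, $\Sigma=\emptyset$, $g_1=1$ and $h_1=h$. For the second statement take $c=1$, in which case $\eta\colon J\to\Div(\cO)$ is surjective.
\end{proof}

\section{Elements with prescribed divisors}\label{sec:cubes}

\begin{center}
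\emph{In this section, assume that there is an element $g^*\in J$ such that $\eta(g^*)=0$ and $Rg^*$ is not principal.}
\end{center}

For distinct split primes $\fq_1,\dots,\fq_l\in\fX_c$ and $Y\subset[1,l]$, we put $\pi_Y=\prod_{j\in Y}\pi_{\fq_j}\in J$.

\begin{prop}\label{prop:cube}
For every $l\ge0$ there are distinct split primes $\fq_1,\dots,\fq_l\in\fX_c$ with the following property. For every family $Z$ of subsets of $[1,l]$ there is an element $g_Z\in J$ with $\eta(g_Z)=0$ such that $R\pi_Yg_Z$ is $\Gamma$-principal for $Y\in Z$ and is not principal for $Y\notin Z$.
\end{prop}

\begin{proof}
For $l=0$ there are two families, and we take $1$ and $g^*$. Suppose that $\Sigma=\{\fq_1,\dots,\fq_l\}$ and the elements $g_Z$ have been found. Apply Proposition \ref{prop:common} with $\fd=0$ to the finite list of \emph{all} pairs $(g_{Z_0},g_{Z_1})$. Let $\fq_{l+1}=\fq$ be the resulting prime.

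Let $Z$ be a family of subsets of $[1,l+1]$, and put
\[
 Z_0=\{\,Y\subset[1,l]\mid Y\in Z\,\},\qquad Z_1=\{\,Y\subset[1,l]\mid Y\cup\{l+1\}\in Z\,\}.
\]
By the choice of $\fq$, there are $u\in R_\fq^\times$, $v\in V_\Sigma$ and $x\in\Gamma$ with $\pi_\fq ug_{Z_0}=vg_{Z_1}x$. Put $g_Z=ug_{Z_0}$, so that $\eta(g_Z)=0$. Let $Y\subset[1,l]$. The element $u$ commutes with $\pi_Y$, and all components of $\pi_Yv\pi_Y^{-1}$ are units of the rings $R_\fp$. Hence
\[
 R\pi_Yg_Z=R\pi_Yg_{Z_0}\qquad\text{and}\qquad
 R\pi_{Y\cup\{l+1\}}g_Z=R\pi_Yvg_{Z_1}x=(R\pi_Yg_{Z_1})x .
\]
Right multiplication by $x$ preserves both $\Gamma$-principal and non-principal ideals. So $g_Z$ is as required.
\end{proof}

\begin{thm}\label{thm:realize}
If $B$ is a subring of $R$ that contains $cR$, then $B^\bullet$ is universal.
\end{thm}

\begin{proof}
Since $cR\subset B$, we have $B^\bullet=B\cap A^\times$. Let $P$ be a finite poset with a least and a greatest element, and let $p_1,\dots,p_l$ be its elements other than the least one. The map $p\mapsto\{\,j\mid p_j\le p\,\}$ is an isomorphism of $P$ onto a family $Z$ of subsets of $[1,l]$, ordered by inclusion. This family contains $\emptyset$ and $[1,l]$.

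Let $g=g_Z$ be as in Proposition \ref{prop:cube}. After multiplying $g$ on the right by an element of $\Gamma$, we may assume that $Rg=R$. Put $I_Y=R\pi_Yg\subset R$. Then $I_Y\supset I_{Y'}$ if and only if $Y\subset Y'$. The completion of $R/I_{[1,l]}$ is a simple module at each $\fq_j$, and it is zero at all other primes in $\fX$. So the ideals $I_Y$ are the only divisorial left ideals between $I_{[1,l]}$ and $R$. For $Y\in Z$ we have $I_Y=Rb_Y$ with $b_Y\in\Gamma\cap R\subset1+cR\subset B$. For $Y\notin Z$ the ideal $I_Y$ is not principal.

Put $a=b_{[1,l]}$, and form $\cP(a)$ in $B^\bullet$. By what we have just seen, $B^\bullet b\mapsto Rb$ is an order-preserving map
\[
 \cP(a)\to\{\,I_Y\mid Y\in Z\,\},
\]
where both sides are ordered by reverse inclusion. We show that it is an isomorphism.

If $Y\in Z$, then $a=b'b_Y$ with $b'\in R$, and $b'=a+b'(1-b_Y)\in B$. So the map is surjective. Now let $b$ and $d$ be right divisors of $a$ in $B^\bullet$ with $Rd\subset Rb$. Write $a=b'b$ with $b'\in B$, and $d=rb$ with $r\in R$. We have $b'b\equiv1$ modulo $cR$. Since $R/cR$ is noetherian, also $bb'\equiv1$ modulo $cR$. Therefore
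\[
 r=db'+r(1-bb')\in B,
\]
and $B^\bullet d\subset B^\bullet b$. Hence $\cP(a)\cong Z\cong P$.
\end{proof}

\section{Proof of Theorem \ref{thm:dichotomy}}\label{sec:proof1}

\begin{center}
\emph{In this section, let $c=1$.}
\end{center}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Suppose that $I$ is a non-principal divisorial left ideal with $\eta(I)=\eta(x)$ for some $x\in A^\times$. Then $Ix^{-1}=Rg^*$ for some $g^*\in J$ with $\eta(g^*)=0$. By Theorem \ref{thm:realize}, $R^\bullet$ is universal. The remaining assertions of the second alternative follow from Lemma \ref{lemma:universal}.

Suppose now that there is no such ideal. Then the transfer homomorphism is the one of \cite[Theorem 5.23]{smertnig13}; we include the short argument. For $a\in R^\bullet$, let $\theta(a)$ be the sequence of the classes in $\cC(R)$ of the primes in $\eta(a)$, counted with multiplicity. This defines a homomorphism $R^\bullet\to\cB(\cC(R))$. The sequence $\theta(a)$ is empty if and only if $a$ is a unit in every $R_\fp$, that is, if and only if $a\in R^\times$.

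By Corollary \ref{cor:classes}, every zero-sum sequence arises from an effective divisor $\fd$ of trivial class. There is a divisorial left ideal $I\subset R$ with $\eta(I)=\fd$, and it is principal by assumption. This proves (T1).

Let $\theta(a)=S_1S_2$ with zero-sum sequences $S_1$ and $S_2$. Choose a divisor $\fd$ with $0\le\fd\le\eta(a)$ whose sequence of classes is $S_2$. Composition series of the modules $R_\fp/R_\fp a$ provide a divisorial left ideal $I$ with $Ra\subset I\subset R$ and $\eta(I)=\fd$. By assumption $I=Ra_2$ with $a_2\in R^\bullet$. Then $a=a_1a_2$ with $a_1\in R^\bullet$, and $\theta(a_i)=S_i$. This proves (T2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lengths}]
In the second alternative the system is full. In the first, $R^\bullet$ has the same sets of lengths as $\cB(G)$ with $G=\cC(R)$. If $G$ is finite, then $\cB(G)$ has a finite set of distances, and its sets of lengths are AAMPs with a common bound \cite[Chapters 3 and 4]{ghk06}. It is half-factorial exactly if $|G|\le2$ \cite[Proposition 2.5.6]{ghk06}. If $G$ is infinite, then the system of $\cB(G)$ is full \cite{kainrath99}.
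\end{proof}

\section{Proof of Theorem \ref{thm:three}}\label{sec:proof2}

\subsection{Reduction}
We first place the given ring inside a maximal order.

\begin{lemma}\label{lemma:reduction}
Let $B$ be a prime PI ring that is finitely generated over $k$, and let $K$ be the quotient field of its center. Then there are a finitely generated normal $k$-algebra $\cO$ with quotient field $K$, a maximal $\cO$-order $R$ in the central simple $K$-algebra $A=KB$, and a non-zero $c\in\cO$ such that $cR\subset B\subset R$.
\end{lemma}

\begin{proof}
By Posner's Theorem, $A$ is central simple over $K$. Let $B'\subset A$ be the trace ring of $B$. It contains $B$, it is a finitely generated module over its center $\cO'$, and $\cO'$ is a finitely generated $k$-algebra. Moreover, $B$ and $B'$ share a non-zero ideal, and this ideal contains a non-zero central element $c_1$. For these facts see \cite[\S\S13.6, 13.9]{mcconnell-robson01}.

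Let $\cO$ be the normalization of $\cO'$, which is finite over $\cO'$. Let $R$ be a maximal $\cO$-order containing $\cO B'$. As $R$ is a finitely generated $\cO'$-module, there is a non-zero $c_2\in\cO'$ with $c_2R\subset B'$. Take $c=c_1c_2$.
\end{proof}

If $B$ is a PI Krull ring, then $B=R$, since the two orders are equivalent. So Theorem \ref{thm:dichotomy} covers all non-commutative PI Krull rings of dimension at least two that are finitely generated over $k$.

\subsection{Non-principal ideals in dimension at least three}

\begin{lemma}\label{lemma:nonprincipal}
Let $\cO$ and $R$ be as in Theorem \ref{thm:dichotomy}, with $\dim\cO\ge3$. For every split prime $\fq$ there is a non-principal divisorial left ideal $I\subset R$ with $\eta(I)=\fq$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the quotient field of $\cO/\fq$, and identify $R\otimes_\cO\kappa=M_n(\kappa)$. We can invert an element of $\cO\setminus\fq$ so that $R$ becomes free over $\cO$, the ideal $\fq$ becomes principal, $\cO/\fq$ becomes regular, and $R/\fq R$ becomes $M_n(\cO/\fq)$. After this localization $\cO/\fq$ still has dimension $\dim\cO-1\ge2$, so it has a prime of height two. Let $Q$ be the localization of $\cO$ at the preimage of this prime. Then $Q$ is a regular local ring of dimension three, $\overline Q=Q/\fq Q$ is a regular local ring of dimension two, and $R\otimes Q$ is a free $Q$-module with $R\otimes\overline Q=M_n(\overline Q)$.

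Let $\fm=(t_1,t_2)$ be the maximal ideal of $\overline Q$. Since $n\ge2$, we can form the column $t=(t_1,t_2,0,\dots,0)^{\mathsf T}\in\kappa^n$. Let $I$ be the annihilator of $t$ in $R$. It is the intersection of $R$ with a maximal left ideal of $R_\fq$, so it is divisorial and $\eta(I)=\fq$. Moreover,
\[
 (R/I)\otimes Q\cong M_n(\overline Q)\,t=\fm^{\oplus n}.
\]
This module has depth one. By the Auslander--Buchsbaum formula, its projective dimension over $Q$ is two. If $I$ were principal, then $I\otimes Q\cong R\otimes Q$ would be free, and the projective dimension would be at most one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Choose $\cO$, $R$ and $c$ as in Lemma \ref{lemma:reduction}. Then $\dim\cO\ge3$, and $A\ne K$ because $B$ is not commutative. By Corollary \ref{cor:classes} with $h=1$, there are a split prime $\fq\in\fX_c$ and an element $x\in\Gamma$ with $\eta(x)=\fq$. Let $I$ be as in Lemma \ref{lemma:nonprincipal}. It agrees with $R$ away from $\fq$, so $I=Rg$ for some $g\in J$. The element $g^*=gx^{-1}$ satisfies $\eta(g^*)=0$, and $Rg^*=Ix^{-1}$ is not principal. By Theorem \ref{thm:realize}, $B^\bullet$ is universal, and Lemma \ref{lemma:universal} completes the proof.
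\end{proof}

\subsection{Matrix rings}
For matrix rings the two theorems combine to a criterion in terms of the base ring.

\begin{cor}\label{cor:matrix}
Let $\cO$ be as in Theorem \ref{thm:dichotomy}, let $G$ be its divisor class group, and let $n\ge2$. Suppose that $\cO$ is regular of dimension two, and that every projective $\cO$-module of rank $n$ with trivial determinant is free. Then there is a transfer homomorphism $M_n(\cO)^\bullet\to\cB(G)$. In all other cases $M_n(\cO)^\bullet$ is universal.
\end{cor}

\begin{proof}
A divisorial fractional left ideal $I$ of $M_n(\cO)$ consists of all matrices with rows in some divisorial lattice $N\subset K^n$. It is principal if and only if $N$ is free, and its norm has trivial class if and only if the determinant $(\bigwedge^nN)^{**}$ is trivial. So the first alternative of Theorem \ref{thm:dichotomy} says that every reflexive module of rank $n$ with trivial determinant is free. Over a regular ring of dimension two, reflexive modules are projective. It remains to show that the first alternative forces $\cO$ to be regular of dimension two.

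The dimension is two by Theorem \ref{thm:three} and Lemma \ref{lemma:universal}. Let $\fm$ be a maximal ideal, and choose $x,y\in\fm$ generating an ideal of height two. As $\cO$ is normal, they form a regular sequence, and the artinian ring $\cO/(x,y)$ has finite projective dimension over $\cO$. Choose $z\in\cO$ with $(x,y,z)/(x,y)\cong\cO/\fm$. The kernel $N$ of $(x,y,z)\colon\cO^3\to\cO$ is reflexive of rank two with trivial determinant. Hence $N\oplus\cO^{n-2}$ is free, and $\cO/(x,y,z)$ has finite projective dimension. Then so has $\cO/\fm$, which means that $\cO$ is regular at $\fm$.
\end{proof}

\begin{exm}
Let $n\ge2$.
\begin{enumerate}
\item Finitely generated projective modules over $\bZ[x]$ and $\mathbb C[x,y]$ are free by Seshadri's Theorem \cite[Chapter II]{lam06}. So $M_n(\bZ[x])$ and $M_n(\mathbb C[x,y])$ are half-factorial. With one more variable both rings become universal.
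\item The ring $\cO=\mathbb C[x,y,z]/(x^2+y^3+z^5)$ is factorial but not regular. So $M_n(\cO)^\bullet$ is universal, although $\cO$ has unique factorization.
\item The ring $\cO=\mathbb R[x,y,z]/(x^2+y^2+z^2-1)$ is factorial and regular, but the tangent bundle of the sphere gives a stably free module of rank two that is not free \cite[Chapter I]{lam06}. So $M_2(\cO)^\bullet$ is universal as well.
\end{enumerate}
\end{exm}

\begin{thebibliography}{99}

\bibitem{baeth-smertnig18}
N.~R. Baeth and D.~Smertnig.
Arithmetical invariants of local quaternion orders.
\emph{Acta Arith.}, 186:143--177, 2018.

\bibitem{barendrecht}
C.~Barendrecht.
Elasticities of orders in central simple algebras.
arXiv:2110.08047.

\bibitem{bdn20}
A.~Bodin, P.~D\`ebes, and S.~Najib.
The Schinzel hypothesis for polynomials.
\emph{Trans. Amer. Math. Soc.}, 373:8339--8364, 2020.

\bibitem{bourbaki}
N.~Bourbaki.
\emph{Commutative algebra. Chapters 1--7}.
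Springer, Berlin, 1989.

\bibitem{estes-matijevic79}
D.~R. Estes and J.~R. Matijevic.
Matrix factorizations, exterior powers, and complete intersections.
\emph{J. Algebra}, 58:117--135, 1979.

\bibitem{ghk06}
A.~Geroldinger and F.~Halter-Koch.
\emph{Non-unique factorizations}.
Chapman \& Hall/CRC, Boca Raton, FL, 2006.

\bibitem{kainrath-primes}
F.~Kainrath.
The distribution of prime divisors in finitely generated domains.
\emph{Manuscripta Math.}, 100:203--212, 1999.

\bibitem{kainrath99}
F.~Kainrath.
Factorization in Krull monoids with infinite class group.
\emph{Colloq. Math.}, 80:23--30, 1999.

\bibitem{lam06}
T.~Y. Lam.
\emph{Serre's problem on projective modules}.
Springer, Berlin, 2006.

\bibitem{mcconnell-robson01}
J.~C. McConnell and J.~C. Robson.
\emph{Noncommutative Noetherian rings}.
American Mathematical Society, Providence, RI, revised edition, 2001.

\bibitem{reiner75}
I.~Reiner.
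\emph{Maximal orders}.
Academic Press, London, 1975.

\bibitem{serre}
J.-P. Serre.
\emph{Lie algebras and Lie groups}, volume 1500 of \emph{Lecture Notes in Mathematics}.
Springer, Berlin, 1992.

\bibitem{smertnig13}
D.~Smertnig.
Sets of lengths in maximal orders in central simple algebras.
\emph{J. Algebra}, 390:1--43, 2013. arXiv:1306.0834.

\bibitem{smertnig19}
D.~Smertnig.
Factorizations in bounded hereditary Noetherian prime rings.
\emph{Proc. Edinb. Math. Soc.}, 62:395--442, 2019.

\bibitem{smertnig26}
D.~Smertnig.
Divide and transfer: non-unique factorizations beyond commutativity.
arXiv:2602.06222.

\bibitem{smertnig-voight19}
D.~Smertnig and J.~Voight.
Definite orders with locally free cancellation.
\emph{Trans. London Math. Soc.}, 6:53--86, 2019.

\bibitem{youla-gnavi79}
D.~C. Youla and G.~Gnavi.
Notes on $n$-dimensional system theory.
\emph{IEEE Trans. Circuits and Systems}, 26:105--111, 1979.

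\end{thebibliography}

\end{document}
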